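\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\obj}{\mathrm{obj}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\clip}{\mathrm{clip}}
\newcommand{\EX}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}

\title{A Simple Sublinear-Time Solver for the Correlation Cluster LP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Correlation Clustering we partition the vertices of a graph, paying one unit for each edge between two parts and for each non-edge inside a part. The strongest known approximation algorithms rely on the \emph{cluster LP}, which has one variable per set of vertices.

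Cao et al.~\cite{CCL25} proved that a solution to this LP, of expected value at most $1+\eps$ times the optimal clustering cost, can be computed in time $\widetilde O(2^{\poly(1/\eps)}n)$, and also in a constant number of massively parallel rounds.

We give a short, self-contained proof of their theorem. We sample overlapping candidate sets once and put prices on the vertices. Each candidate set then repeatedly buys a nearly most profitable cluster, while the prices follow the excess demand. The average of the purchases, slightly trimmed, is the solution. The purchases need not be disjoint and the optimal cost is never guessed or estimated, so a single algorithm serves both models.
\end{abstract}

\tableofcontents

\section{Introduction}

Correlation Clustering, due to Bansal, Blum and Chawla~\cite{BBC04}, asks for a partition that agrees as well as possible with pairwise similarity judgments. Every pair of vertices is a $+$edge or a $-$edge. A clustering \emph{violates} a $+$edge by separating its endpoints and a $-$edge by joining them. Its cost is the number of violated pairs.

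The problem is APX-hard~\cite{CGW05}. Rounding the metric LP gave the ratios $4$~\cite{CGW05}, $2.5$~\cite{ACN08} and $2.06$~\cite{CMSY15}, and the Sherali--Adams hierarchy brought the ratio below $2$~\cite{CLN22,CLLN23}. Cao, Cohen-Addad, Lee, Li, Newman and Vogl~\cite{CCL24} then proposed the cluster LP and obtained the ratio $1.485+\eps$ in time $n^{\poly(1/\eps)}$. Recent preprints round this LP within a factor of $1.3865$~\cite{GS26} and of $4/3$~\cite{AK26}.

A second line of work concerns speed. Constant ratios were achieved in constantly many rounds of Massively Parallel Computation (MPC)~\cite{CLM21} and in sublinear time~\cite{AW22}, and local search gave the ratio $1.847$ in sublinear time~\cite{CLP24}. Cao, Cohen-Addad, Lee, Li, Lolck, Newman, Thorup, Vogl, Yan and Zhang~\cite{CCL25} joined the two lines by solving the cluster LP in both models.

Their proof is long, and it starts from a substantial preclustering theorem proved elsewhere~\cite{CLLN23,CLP24}. The later dynamic algorithm of~\cite{CCL26} follows the same framework. Garc\'ia-Soriano and Schohn~\cite{GS26} found a different solver, based on the ellipsoid method, which even approximates the fractional optimum. It takes time $2^{\poly(1/\eps)}n^{O(1)}$, however, and they show that the separation problem behind it needs $\Omega(n^2)$ queries. This leaves a question: \textbf{Is there a simple way to solve the cluster LP in sublinear time?}

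We show that there is. Our proof uses no earlier result about Correlation Clustering. Its only outside tools are Hoeffding's bound and parallel sorting and prefix sums.

\paragraph{Notation.}
Let $E^+$ and $E^-$ be the sets of $+$edges and $-$edges; they partition $\binom V2$. As in~\cite{CCL25}, the input graph consists of the $+$edges and a loop at every vertex. It has $n$ vertices and $m=|E^+|+n$ edges. Thus the neighborhood $N(v)$ contains $v$, and we let $d(v)=|N(v)|$. For a function $w$ on vertices we write $w(S)=\sum_{v\in S}w(v)$; for example, $d(V)\le 2m$. Symmetric difference is denoted by $\oplus$, and $\clip_{[a,b]}(t)$ is the point of $[a,b]$ nearest to $t$. We fix an optimal clustering $\calC^*$ and denote its cost by $\opt$. All samples are uniform, independent and taken with replacement.

\subsection{Our Results}

The cluster LP has a variable $z_S\ge0$ for each non-empty $S\subseteq V$ and a variable $x_{uv}$ for each pair:
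\begin{align*}
\min\quad &\obj(x):=\sum_{uv\in E^+}x_{uv}+\sum_{uv\in E^-}(1-x_{uv})\\
\text{s.t.}\quad &\sum_{S\ni v}z_S=1\quad\forall v\in V,
\qquad \sum_{S\supseteq\{u,v\}}z_S=1-x_{uv}\quad\forall uv\in\tbinom V2 .
\end{align*}
We prove the main theorem of~\cite{CCL25}, their Theorem~1, in the following form.

\begin{theorem}[Solving the cluster LP]\label{thm:main}
Fix small constants $\eps,\delta>0$. There are a number $\Delta=\poly(\eps)$ and a randomized algorithm that lists the non-zero coordinates of a feasible solution $z$ to the cluster LP. Each listed coordinate is at least $\Delta$, and $\EX[\obj(x)]\le(1+\eps)\opt$. The algorithm can be implemented as follows.
\begin{itemize}
\item (Sublinear model) It runs in time $\widetilde O(2^{\poly(1/\eps)}n)$.
\item (MPC model) It uses $\poly(1/\eps)$ rounds, memory $O(n^\delta)$ per machine, and total memory $\widetilde O(\poly(1/\eps)\,m)$.
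\end{itemize}
\end{theorem}

The resource bounds hold in the worst case. The MPC statement of~\cite{CCL25} allows a factor $2^{\poly(1/\eps)}$ either in the rounds or in the total memory, and the bound above implies both versions.

\paragraph{Remark.}
The fast rounding procedure of~\cite[Theorem~2]{CCL25} needs only feasibility and the lower bound $\Delta$. It therefore applies to our solution and gives their sublinear-time $(1.485+\eps)$-approximation. We do not revisit rounding here.

\subsection{Technical Overview}

\paragraph{The Earlier Proof.}
The algorithm of~\cite{CCL25} shifts the objective to obtain a covering LP and applies multiplicative weights. Each step needs a family of \emph{disjoint} clusters whose ratio of cost to weight is close to a \emph{guess} of the optimum. These two requirements cause much of the work. For disjointness, clusters must be recomputed as they lose vertices, the recomputations must be amortized, and the MPC model needs a separate algorithm to resolve conflicts. For the shift and the guess, costs must be estimated in sublinear time. We remove both requirements.

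\paragraph{Preclustering.}
We find near-cliques, called \emph{atoms}, that $\calC^*$ neither splits nor merges. The set $F$ of remaining \emph{free} vertices has expected total degree $O(\opt)$. From then on we can afford any error that is a small multiple of $d(F)$. Preclustering was introduced in~\cite{CLLN23}. The version with free vertices and without admissible pairs is used by Cao and Xu~\cite{CX26}, who build on~\cite{CCL24}; both papers have statements like our Lemma~\ref{lem:tight}. We obtain the atoms directly, by cleaning neighborhoods in the spirit of~\cite{BBC04,AW22}. The neighborhoods are those of the local minima of a random order, as in one round of Luby's algorithm~\cite{Lub86}.

\paragraph{Price Update Framework.}
We view the LP as an auction of the free vertices. Each bidder may buy from its own \emph{candidate set}, and values a cluster by the number of $+$edges minus the number of $-$edges inside it. Up to a small loss, every optimal cluster is available to a bidder of its own. Most bidders correspond to no optimal cluster, and we cannot tell which ones do. The main observation is that this does not matter, since a superfluous bidder can always make profit zero by buying nothing. So at any prices, the total profit is essentially at least that of $\calC^*$. We let the purchases overlap, and the price updates make the overlap small on average.

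Solving configuration LPs by asking bidders for their demands is classical (see~\cite{BN09}), and our update rule and its analysis are Zinkevich's online gradient descent~\cite{Zin03}. The overall plan of preclustering, reweighting vertices and optimizing single clusters is that of~\cite{CCL25}.

\paragraph{Finding the Candidate Sets.}
After a little trimming, each vertex of an optimal cluster is adjacent to noticeably more than half of it. A few random neighborhoods therefore cover almost the whole cluster. This is a sampling counterpart of the localization step of~\cite{GS26}. As in~\cite{CLP24,CCL25}, we start from vertices chosen with probability inversely proportional to their degrees.

\paragraph{Finding One Profitable Cluster.}
A bidder faces a dense quadratic problem, for which the standard tool is to enumerate the subsets of a small sample~\cite{AKK99,GGR98}. The obstacle is that small errors in the estimated marginal values can flip many nearly indifferent vertices at once. In~\cite{CLP24,CCL25} this is handled by deciding the vertices in chunks, with a new sample for each chunk. We instead give each vertex a random threshold, so that few vertices are nearly indifferent and one sample decides them all. The analysis uses a fixed-point equation analogous to the mean-field equations of statistical physics; see~\cite{JKR19} for the link between mean-field methods and dense optimization.

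\section{Preclustering}

Throughout, $\gamma=\Theta(\eps)$ is a sufficiently small accuracy parameter such that $1/\gamma\ge2$ is an integer. We set
\[
k=\gamma^{-2},\qquad \lambda=\gamma k^{-5},\qquad T=\lambda^{-2},\qquad \Delta=1/T=\gamma^{22}.
\]

\subsection{Computational Models}

The models are those of~\cite{CCL25}. In both, a uniform random number takes one step to draw and one word to store.

\paragraph{The Sublinear model.}
In one step, the algorithm can learn $d(v)$, read the $i$-th element of $N(v)$, or test whether $u\in N(v)$.

\paragraph{The MPC model.}
The edges are spread over machines with $O(n^\delta)$ words of memory each. In a round, every machine computes locally and then sends and receives $O(n^\delta)$ words. For constant $\delta$, sorting and prefix sums on $Q\le\poly(n)$ records take $O(1)$ rounds and total memory $\widetilde O(Q)$~\cite{Goo99,GSZ11}. As usual, this lets us group records by a key and then number the records of each group, compute their sum or minimum, or send a value to all of them. In particular, a batch of $Q$ queries of the sublinear model can be answered in $O(1)$ rounds with total memory $\widetilde O(m+Q)$.

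\subsection{Atoms and Free Vertices}

\begin{definition}[Tight set]
A non-empty set $K\subseteq V$ is \emph{tight} if $|N(v)\oplus K|\le 0.1|K|$ for every $v\in K$.
\end{definition}

\begin{lemma}\label{lem:tight}
Every tight set $K$ lies in a cluster $C\in\calC^*$ with $|C|\le1.3|K|$. In particular, disjoint tight sets lie in different clusters.
\end{lemma}

\begin{proof}
Making $K$ a cluster of its own affects only pairs that meet $K$, and leaves at most $0.1|K|^2$ of these violated. By optimality, $\calC^*$ also violates at most $0.1|K|^2$ of them. So some $u\in K$ is in at most $0.2|K|$ violated pairs. Its cluster $C$ satisfies $|N(u)\oplus C|\le0.2|K|$, and hence $|K\oplus C|\le0.3|K|$.

Suppose that $v\in K\setminus C$. Then $v$ is in at least $|N(v)\cap C|\ge0.6|K|$ violated pairs. After moving to $C$ it would be in at most $|N(v)\oplus C|\le0.4|K|$, contradicting optimality.
\end{proof}

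\begin{algorithm}[H]
\caption{Preclustering}\label{alg:pre}
\begin{algorithmic}[1]
\STATE Order $V$ uniformly at random. Call $r$ a \emph{pivot} if it is the first vertex of $N(r)$.
\STATE For each pivot $r$ and each $v\in N(r)$, estimate $|N(v)\oplus N(r)|=d(v)+d(r)-2|N(v)\cap N(r)|$ by testing $O(\log(n/\gamma))$ samples from $N(r)$ for membership in $N(v)$.
\STATE Let $P_r$ be the set of $v\in N(r)$ whose estimate is at most $0.03\,d(r)$. \emph{Keep} $P_r$ if $|P_r|\ge0.96\,d(r)$.
\STATE The \emph{atoms} are the kept sets that meet no kept set of an earlier pivot. The vertices in no atom are \emph{free}, and $F$ is the set of free vertices.
\end{algorithmic}
\end{algorithm}

The atoms are disjoint by construction. Let $\calE$ be the event that every estimate in Line~2 has error at most $0.01\,d(r)$.

\begin{lemma}\label{lem:pre}
If $\calE$ holds, then all atoms are tight. Moreover,
\[
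n^2\Pr[\neg\calE]\le\gamma\,\opt\qquad\text{and}\qquad \EX[d(F)\one_\calE]=O(\opt),
\]
where the hidden constant is absolute.
\end{lemma}

\begin{proof}
Hoeffding's bound and a union bound give $\Pr[\neg\calE]\le\gamma/n^2$, which suffices if $\opt\ge1$. If $\opt=0$, then the graph is a disjoint union of cliques and every estimate is exact. Under $\calE$, each kept set $P_r$ contains $r$. It is also tight, since every $v\in P_r$ has
\[
|N(v)\oplus P_r|\le|N(v)\oplus N(r)|+|N(r)\setminus P_r|\le0.08\,d(r)\le0.1|P_r|.
\]

It remains to bound $d(F)$. For $v\in C\in\calC^*$ let $b(v)=|N(v)\oplus C|$, so that $b(V)=2\,\opt$. Fix $C\in\calC^*$ and let $c=|C|$. As $d(v)\le c+b(v)$ on $C$, it is enough to show that
\begin{equation}\label{eq:free}
\EX\big[|F\cap C|\one_\calE\big]=O(b(C)/c).
\end{equation}
Call $v\in C$ \emph{bad} if $b(v)>c/200$, and \emph{good} otherwise. The number $\beta$ of bad vertices is at most $200\,b(C)/c$. If $\beta>c/200$, then \eqref{eq:free} follows from $|F\cap C|\le c<200\beta$. So assume that $\beta\le c/200$.

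Let $r$ be the first vertex of $C$. Suppose that $\calE$ holds and that $r$ is a good pivot, so that $d(r)\ge c/2$. Each good $v\in C\cap N(r)$ has $|N(v)\oplus N(r)|\le c/100\le0.02\,d(r)$ and thus belongs to $P_r$. Hence $N(r)\setminus P_r$ and $C\setminus P_r$ each have at most $b(r)+\beta\le0.02\,d(r)$ elements, and $P_r$ is kept. By Lemma~\ref{lem:tight}, $P_r$ lies in $C$, and so does any kept set that meets it. The pivot of such a set is then in $C$ and cannot precede $r$. Therefore $P_r$ is an atom, and $|F\cap C|\le b(r)+\beta$.

The vertex $r$ is uniform in $C$, so $\EX[b(r)]=b(C)/c$, and $r$ is bad with probability $\beta/c$. Given $r$, it fails to be a pivot with probability $|N(r)\setminus C|/|N(r)\cup C|\le b(r)/c$. In these two cases we use $|F\cap C|\le c$. Altogether the left side of~\eqref{eq:free} is at most $2\beta+2b(C)/c$.
\end{proof}

\section{Price Update Framework}

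\subsection{Converting the Cluster LP to an Auction}

Let $\sigma(u,v)$ be $1$ for a $+$edge and $-1$ for a $-$edge, and let $\sigma(v,v)=0$. Write $\sigma(v,S)=\sum_{u\in S}\sigma(u,v)$, and define the \emph{value} of a set by $\sigma(S)=\sum_{\{u,v\}\subseteq S}\sigma(u,v)$. Every feasible solution satisfies
\begin{equation}\label{eq:value}
\obj(x)=|E^+|-\sum_S z_S\,\sigma(S).
\end{equation}
In particular, the clusters of $\calC^*$ have total value $\sigma^*:=|E^+|-\opt$. We will repeatedly use that
\begin{equation}\label{eq:delete}
\text{deleting $v$ from a set $S$ lowers its value by }\sigma(v,S)\le d(v).
\end{equation}

\begin{definition}[Bidders]
A \emph{family of bidders} consists of pairs $(K_j,X_j)$, where $X_j\subseteq F$ is the \emph{candidate set} of bidder $j$, and $K_j$ is an atom or empty. Each atom equals $K_j$ for exactly one $j$. An \emph{allocation} is a choice of pairwise disjoint sets $A_j\subseteq X_j$, and its value is $\sum_j\sigma(K_j\cup A_j)$. We let $W$ be the largest value of an allocation, and we put
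\[
h_j=|K_j|+|X_j|,\qquad M=\sum_j\big(h_j|X_j|+d(X_j)\big).
\]
\end{definition}

The framework needs two subroutines, which we give in Sections~\ref{sec:cand} and~\ref{sec:one}.

\begin{lemma}\label{lem:cand}
Algorithm~\ref{alg:cand} returns a family of bidders. If all atoms are tight, then
\[
\EX[W]\ge\sigma^*-4\gamma\,d(F)\qquad\text{and}\qquad \EX[M]\le6k^5\,d(F).
\]
\end{lemma}

\begin{lemma}\label{lem:one}
Given disjoint sets $K,X\subseteq V$ and prices $q_v\ge0$ on $X$, Algorithm~\ref{alg:one} returns a set $S\subseteq X$ with
\[
\EX[\sigma(K\cup S)-q(S)]\ \ge\ \max_{A\subseteq X}\big(\sigma(K\cup A)-q(A)\big)-11\lambda\,(|K|+|X|)\,|X|.
\]
\end{lemma}

\subsection{The Price Update Algorithm}

\begin{algorithm}[H]
\caption{Solving the cluster LP}\label{alg:main}
\begin{algorithmic}[1]
\STATE Compute the atoms (Algorithm~\ref{alg:pre}) and the bidders (Algorithm~\ref{alg:cand}).
\STATE For each $v\in F$, let $L_v=|\{j: v\in X_j\}|$ and $q^1_v=0$. Let $\eta_v=\lambda d(v)/L_v$, or $\eta_v=0$ if $L_v=0$.
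\FOR{$t=1,\dots,T$}
\STATE Each bidder $j$ chooses $S^t_j\subseteq X_j$ by running Algorithm~\ref{alg:one} on $(K_j,X_j,q^t)$.
\STATE For each $v\in F$, let $a^t_v=|\{j: v\in S^t_j\}|-1$ and $q^{t+1}_v=\clip_{[0,d(v)]}(q^t_v+\eta_va^t_v)$.
\ENDFOR
\STATE List the sets $K_j\cup S^t_j$ for all $j$ and $t$.
\STATE Make each free vertex occur exactly $T$ times in the list, by deleting it from some sets or by appending singletons.
\RETURN $z$, where $z_S$ is $1/T$ times the number of copies of the non-empty set $S$ in the list.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:main}
Algorithm~\ref{alg:main} always returns a feasible solution whose non-zero coordinates are at least $\Delta$. It satisfies $\EX[\obj(x)]\le(1+O(\gamma))\opt$.
\end{lemma}

\begin{proof}
Each vertex of an atom occurs once for every $t$, so every vertex occurs exactly $T$ times in the final list. This proves the first claim. For the second, fix the atoms and the bidders.

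\emph{The prices pay for the deletions.} A free vertex $v$ is deleted $e_v=\max\{0,\sum_ta^t_v\}$ times. We claim that
\begin{equation}\label{eq:regret}
d(v)\,e_v\ \le\ \sum_t q^t_va^t_v+\lambda T\,d(v)L_v .
\end{equation}
If $L_v=0$, both sides vanish. Otherwise $|a^t_v|\le L_v$. Clipping does not increase the distance to any $p\in[0,d(v)]$, so
\[
(q^{t+1}_v-p)^2\le(q^t_v-p)^2+2\eta_va^t_v(q^t_v-p)+\eta_v^2L_v^2 .
\]
Summing over $t$, dividing by $2\eta_v$ and using $T=\lambda^{-2}$ gives
\[
p\sum_ta^t_v-\sum_tq^t_va^t_v\ \le\ \frac{d(v)^2}{2\eta_v}+\frac{T\eta_vL_v^2}{2}\ =\ \lambda T\,d(v)L_v .
\]
The two choices $p=0$ and $p=d(v)$ together yield~\eqref{eq:regret}. Since $\sum_vd(v)L_v=\sum_jd(X_j)$, we get from~\eqref{eq:delete} and~\eqref{eq:regret} that
\begin{equation}\label{eq:avg}
\sum_Sz_S\,\sigma(S)\ \ge\ \frac1T\sum_t\Big[\sum_j\sigma(K_j\cup S^t_j)-\sum_{v\in F}q^t_va^t_v\Big]-\lambda\sum_jd(X_j).
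\end{equation}

\emph{Every step is nearly as good as the best allocation.} The term in square brackets equals
\[
\sum_j\big(\sigma(K_j\cup S^t_j)-q^t(S^t_j)\big)+q^t(F).
\]
Let $(A_j)$ be an allocation of value $W$. Its sets are disjoint and prices are non-negative, so $\sum_jq^t(A_j)\le q^t(F)$. We condition on $q^t$ and compare $S^t_j$ with $A_j$ using Lemma~\ref{lem:one}. This shows that the term has expectation at least $W-11\lambda\sum_jh_j|X_j|$. By~\eqref{eq:avg},
\[
\EX\Big[\sum_Sz_S\,\sigma(S)\Big]\ \ge\ W-11\lambda M .
\]

Now average over the bidders. For any outcome of Algorithm~\ref{alg:pre} in $\calE$, equation~\eqref{eq:value} and Lemma~\ref{lem:cand} bound the expected objective by
\[
\opt+(4\gamma+66\lambda k^5)\,d(F)=\opt+70\gamma\,d(F).
\]
Outside $\calE$ the objective is at most $n^2$. Lemma~\ref{lem:pre} completes the proof.
\end{proof}

\section{Finding the Candidate Sets}\label{sec:cand}

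Each bidder $j$ grows its candidate set from a \emph{seed set} $B_j$, which is an atom or a neighborhood.

\begin{algorithm}[H]
\caption{Finding the bidders}\label{alg:cand}
\begin{algorithmic}[1]
\STATE For each atom $K$, create a bidder $j$ with $K_j=B_j=K$.
\STATE Make each $r\in F$ a \emph{root} independently with probability $\min\{1,k/d(r)\}$. For each root $r$, create a bidder $j$ with $K_j=\emptyset$ and $B_j=N(r)$.
\STATE For each bidder $j$, sample $k$ vertices from $B_j$. Call a vertex \emph{light} for $j$ if its degree is at most $k|B_j|$. Let $X_j$ be the set of light free vertices that lie in $N(u)$ for some light sampled vertex $u$.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:cand}]
\emph{The bound on $M$.} We have $|X_j|\le k^2|B_j|$, and hence $h_j\le2k^2|B_j|$. Also $d(X_j)\le k|B_j||X_j|$. Thus $M\le3k^2\sum_j|B_j||X_j|$, and we bound the expectation of this sum.

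A free vertex $r$ is a root with probability at most $k/d(r)$, and then contributes at most $k^2d(r)^2$. So the roots contribute at most $k^3d(F)$ in expectation. A free vertex $v$ is a candidate for the bidder of an atom $K$ with probability at most $k|N(v)\cap K|/|K|$, and then contributes $|K|$. The atoms are disjoint, so they contribute at most $k\,d(F)$ in expectation. Hence $\EX[M]\le3k^2(k^3+k)\,d(F)\le6k^5d(F)$.

\emph{The bound on $W$.} Start with the clusters of $\calC^*$. While one of the current sets $C$ has a free vertex $v$ with $\sigma(v,C)<\gamma d(v)$, delete $v$. By~\eqref{eq:delete}, the total value drops by at most $\gamma\,d(F)$. Let $C$ be one of the non-empty sets that remain. For $v\in C$ we have $\sigma(v,C)=2|N(v)\cap C|-|C|-1$. So every $v\in C\cap F$ satisfies
\begin{equation}\label{eq:margin}
|N(v)\cap C|\ge\frac{|C|+\gamma d(v)}2,\qquad\text{and therefore}\qquad \gamma d(v)\le|C|\le2d(v).
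\end{equation}
By Lemma~\ref{lem:tight}, $C\setminus F$ is a single atom or is empty. We assign a bidder $j$ to $C$ as follows.
\begin{itemize}
\item If $C$ contains an atom $K$, take the bidder of $K$. Then $|C|\le1.3|K|$, and every $v\in C\cap F$ has $|N(v)\cap K|\ge|C|/2-|C\setminus K|\ge0.35|K|$.
\item If $C\subseteq F$, take the bidder of the root $r\in C$ of least index, if there is one. By~\eqref{eq:margin}, there is none with probability at most $\exp(-\sum_{v\in C}k/d(v))\le e^{-\gamma k}\le\gamma$. If $r$ exists, then \eqref{eq:margin} gives $|C|\le2d(r)$ and, for every $v\in C$,
\[
|N(v)\cap N(r)\cap C|\ge|N(v)\cap C|+|N(r)\cap C|-|C|\ge\gamma d(r)/2 .
\]
\end{itemize}
In both cases $|C|\le2|B_j|$, and every $v\in C\cap F$ has $|N(v)\cap B_j\cap C|\ge\gamma|B_j|/2$. All vertices of $C$ are light for $j$: the free ones have degree at most $|C|/\gamma\le k|B_j|$, and those in the atom have degree at most $1.1|B_j|$. So a vertex $v\in C\cap F$ belongs to $X_j$ unless all $k$ samples miss $N(v)\cap B_j\cap C$. This has probability at most $e^{-\gamma k/2}\le2\gamma$.

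Different sets $C$ are assigned different bidders, and the bidder of every atom is assigned. Let $A_j=C\cap X_j$ if $j$ is assigned to $C$, and let $A_j=\emptyset$ for all other bidders. This is an allocation. The non-empty sets $K_j\cup A_j$ arise from the sets $C$ by deleting free vertices, each with probability at most $3\gamma$. By~\eqref{eq:delete}, the expected further loss is at most $3\gamma\,d(F)$.
\end{proof}

\section{Finding One Profitable Cluster}\label{sec:one}

Fix $K$, $X$ and $q$ as in Lemma~\ref{lem:one}. If $X$ is empty, we return it. Otherwise let $U=K\cup X$ and $h=|U|$. We want to maximize the \emph{profit}
\[
f(S)=\sigma(K\cup S)-\sigma(K)-q(S)
\]
over $S\subseteq X$. To estimate profits by sampling, we write $f(S)=\sum_{(v,u)\in X\times U}\varphi_S(v,u)$, where
\[
\varphi_S(v,u)=\one[v\in S]\Big(\sigma(u,v)\big(\one[u\in K]+\tfrac12\one[u\in S]\big)-\frac{q_v}{h}\Big).
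\]

\begin{algorithm}[H]
\caption{Finding one profitable cluster}\label{alg:one}
\begin{algorithmic}[1]
\STATE Sample $s=\lambda^{-4}$ vertices $u_1,\dots,u_s$ from $U$, and a threshold $\theta_v\in[0,\lambda h]$ for each $v\in X$.
\STATE For $I\subseteq\{1,\dots,s\}$, define $g_I(v)=\frac hs\sum_{i\in I}\sigma(u_i,v)$ and $S_I=\{v\in X: g_I(v)\ge q_v+\theta_v\}$.
\STATE Sample $s'=s/\lambda^2$ pairs from $X\times U$. Find the $I$ for which $\varphi_{S_I}$ has the largest average on these pairs.
\RETURN $S_I$.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:one}]
Let $f^*=\max_{A\subseteq X}f(A)$.

\emph{Exact marginal values give a good set.} For $y\in[0,1]^X$, let $\bar f(y)$ be the expected profit of a set that contains each $v$ independently with probability $y_v$. For the analysis only, fix a point $y\in[0,1]^X$ that maximizes
\[
\bar f(y)-\frac{\lambda h}2\sum_{v\in X}y_v^2 .
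\]
Comparing $y$ with the indicator vector of a best set shows that $\bar f(y)\ge f^*-\lambda h|X|/2$. Put $y_u=1$ for $u\in K$, and let $g(v)=\sum_{u\in U}\sigma(u,v)y_u$, which does not involve $y_v$. As a function of the single coordinate $y_v$, the maximized expression is $(g(v)-q_v)y_v-\lambda hy_v^2/2$ plus a constant. Hence
\[
y_v=\clip_{[0,1]}\Big(\frac{g(v)-q_v}{\lambda h}\Big)=\Pr[\,g(v)\ge q_v+\theta_v\,]\qquad\text{for all }v\in X.
\]
The thresholds are independent, so the set $S^*=\{v\in X: g(v)\ge q_v+\theta_v\}$ has $\EX[f(S^*)]=\bar f(y)$.

\emph{Some $S_I$ is close to this set.} Form a random $I$ by including each $i$ independently with probability $y_{u_i}$. Then $g_I(v)$ is the average of $s$ independent variables $h\,\sigma(u_i,v)\one[i\in I]$, each with mean $g(v)$ and absolute value at most $h$. Thus $\EX|g_I(v)-g(v)|\le h/\sqrt s=\lambda^2h$. A vertex $v$ is in $S_I\oplus S^*$ only if $q_v+\theta_v$ lies between $g(v)$ and $g_I(v)$. Since $\theta_v$ is independent of $g_I(v)$, this has probability at most $\lambda^2h/(\lambda h)=\lambda$.

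Every $v\in S_I\cup S^*$ has $q_v\le h$, so adding or removing it changes the profit of any set by at most $2h$. Therefore $\EX[f(S_I)]\ge\bar f(y)-2\lambda h|X|$. In particular,
\[
\EX\Big[\max_If(S_I)\Big]\ge f^*-3\lambda h|X| .
\]

\emph{Line 3 selects almost the best $S_I$.} We use the following standard form of Hoeffding's bound (see~\cite[Chapter~2]{BLM13}). If each of $Z_1,\dots,Z_H$ is an average of $s'$ independent variables in $[-2,2]$, then $\EX\max_i|Z_i-\EX Z_i|\le\sqrt{8\ln(2H)/s'}$.

Fix the outcome of Line~1. We have $|\varphi_{S_I}|\le2$ for all $I$, because $q_v\le h$ on $S_I$. The $H=2^s$ averages in Line~3 have means $f(S_I)/(h|X|)$, and their expected largest error is at most $\lambda\sqrt{8(s+1)\ln(2)/s}\le4\lambda$. Choosing the largest average loses at most twice the largest error. So the returned set has expected profit at least $f^*-(3+8)\lambda h|X|$.
\end{proof}

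\section{Sublinear-Time Implementation}

\begin{proof}[Proof of Theorem~\ref{thm:main} in the sublinear model]
We first bound the expected running time of Algorithm~\ref{alg:main}.

\emph{Atoms.} To decide whether $v$ is a pivot, scan $N(v)\setminus\{v\}$ until an earlier vertex appears. The scan passes $i$ vertices with probability $1/(i+1)$, so it takes expected time $O(\log n)$. A vertex $r$ is a pivot with probability $1/d(r)$, so the pivots have expected total degree $n$. For the last line of Algorithm~\ref{alg:pre}, each vertex records the earliest pivot whose kept set contains it. The expected total time is $O(n\log(n/\gamma))$.

\emph{Bidders.} There are at most $n$ bidders, and $\EX[\sum_j|B_j|]\le kn$. Building $X_j$ reads $O(k^2|B_j|)$ adjacency entries. So the time for this step and the total size $\sum_j|X_j|$ are both $O(k^3n)$ in expectation.

\emph{Prices.} We store atoms and candidate sets in arrays. Each bidder makes $T$ calls to Algorithm~\ref{alg:one}, and each call takes time $2^{\poly(1/\gamma)}(1+|X_j|)$. This dominates the price updates and the construction of the list. The final list has total size $Tn$, and we merge equal sets by sorting.

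The expected time is thus at most an explicit bound $\tau=\widetilde O(2^{\poly(1/\eps)}n)$. For a worst-case bound, abort a run after $\tau/\gamma$ steps and start again, making at most $\lceil\log_2(n^2/\gamma)\rceil$ attempts. A run is aborted with probability at most $\gamma$. Since the objective is non-negative, conditioning on completion raises its expectation by a factor of at most $1/(1-\gamma)$.

All attempts fail with probability at most $\gamma/n^2$. In that case, repeatedly take an unclustered vertex $v$ and make $N(v)$ a cluster; if two such clusters ever overlap, stop and output all singletons instead. This takes time $O(n)$ and is exact when $\opt=0$. So it adds at most $\gamma\,\opt$ to the expected objective. By Lemma~\ref{lem:main} the total is $(1+O(\gamma))\opt$, which is at most $(1+\eps)\opt$ for a suitable $\gamma=\Theta(\eps)$.
\end{proof}

\section{MPC Implementation}

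\begin{proof}[Proof of Theorem~\ref{thm:main} in the MPC model]
We run Algorithm~\ref{alg:main} once, with all pivots and all bidders working in parallel. Lemma~\ref{lem:main} gives the guarantee on $z$.

\emph{Atoms and bidders.} Random keys define the order, and the pivots are found by taking a minimum over each neighborhood. The rest of Algorithms~\ref{alg:pre} and~\ref{alg:cand} consists of $O(1)$ batches of queries and grouping operations. (To sample from a stored set, we number its elements and look up a random index.) Both the total degree of the pivots and $\sum_j|B_j|$ are always at most $d(V)\le2m$. Hence there are $\widetilde O(k^2m)$ records, and $\sum_j|X_j|\le2k^2m$.

\emph{Prices.} In Algorithm~\ref{alg:one}, whether $v\in X$ belongs to $S_I$ depends only on $I$, $h$, $q_v$, $\theta_v$ and the signs $\sigma(u_i,v)$. So Line~3 needs only $h$ and the $s+2s'$ sampled vertices, with their prices, thresholds, membership in $K$ and mutual signs. These are $\poly(1/\eps)$ words, which fit on one machine because $\eps$ is a constant. That machine tries the sets $I$ one after another, reusing its space. The best $I$ and the vertices $u_1,\dots,u_s$ are sent to all elements of $X$, and each element decides its membership with $s$ edge queries. The numbers $a^t_v$ are then sums grouped by vertex. So each of the $T$ steps takes $O(1)$ rounds and $\poly(1/\eps)\,m$ records.

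\emph{Output.} We number the occurrences of each free vertex, keep the first $T$, and append the missing singletons. To merge equal sets, each vertex emits the $T^2$ pairs of list entries that contain it. Counting these records gives the size of every non-empty intersection. Two entries are equal exactly when their intersection is as large as each of them.

In total we use $O(T)=\poly(1/\eps)$ rounds and memory $\widetilde O(\poly(1/\eps)\,m)$.
\end{proof}

\paragraph{Remark.}
The enumeration of the $2^s$ sets $I$ is local computation, which the MPC model does not charge for. One can instead compute the $2^s$ averages by grouping operations, either one at a time or all at once. This gives the two trade-offs between rounds and total memory stated in~\cite{CCL25}.

\begin{thebibliography}{CMSY15}

\bibitem[ACN08]{ACN08}
N.~Ailon, M.~Charikar, and A.~Newman.
Aggregating inconsistent information: Ranking and clustering.
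\emph{Journal of the ACM}, 55(5), 2008.

\bibitem[AK26]{AK26}
S.~Azizeddin and E.~Kipouridis.
Correlation clustering beyond the integrality gap of the cluster LP.
arXiv:2612.40007.

\bibitem[AKK99]{AKK99}
S.~Arora, D.~Karger, and M.~Karpinski.
Polynomial time approximation schemes for dense instances of NP-hard problems.
\emph{Journal of Computer and System Sciences}, 58(1):193--210, 1999.

\bibitem[AW22]{AW22}
S.~Assadi and C.~Wang.
Sublinear time and space algorithms for correlation clustering via sparse-dense decompositions.
In \emph{ITCS}, 2022.

\bibitem[BBC04]{BBC04}
N.~Bansal, A.~Blum, and S.~Chawla.
Correlation clustering.
\emph{Machine Learning}, 56:89--113, 2004.

\bibitem[BLM13]{BLM13}
S.~Boucheron, G.~Lugosi, and P.~Massart.
\emph{Concentration Inequalities}.
Oxford University Press, 2013.

\bibitem[BN09]{BN09}
L.~Blumrosen and N.~Nisan.
On the computational power of demand queries.
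\emph{SIAM Journal on Computing}, 39(4), 2009.

\bibitem[CCL$^+$24]{CCL24}
N.~Cao, V.~Cohen-Addad, E.~Lee, S.~Li, A.~Newman, and L.~Vogl.
Understanding the cluster linear program for correlation clustering.
In \emph{STOC}, 2024. Corrected version: arXiv:2404.17509.

\bibitem[CCL$^+$25]{CCL25}
N.~Cao, V.~Cohen-Addad, E.~Lee, S.~Li, D.~R. Lolck, A.~Newman, M.~Thorup, L.~Vogl, S.~Yan, and H.~Zhang.
Solving the correlation cluster LP in sublinear time.
In \emph{STOC}, 2025. arXiv:2503.20883.

\bibitem[CCL$^+$26]{CCL26}
N.~Cao, V.~Cohen-Addad, E.~Lee, S.~Li, D.~R. Lolck, A.~Newman, M.~Thorup, L.~Vogl, S.~Yan, and H.~Zhang.
Static to dynamic correlation clustering.
In \emph{ICALP}, 2026. arXiv:2504.12060.

\bibitem[CGW05]{CGW05}
M.~Charikar, V.~Guruswami, and A.~Wirth.
Clustering with qualitative information.
\emph{Journal of Computer and System Sciences}, 71(3):360--383, 2005.

\bibitem[CLLN23]{CLLN23}
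V.~Cohen-Addad, E.~Lee, S.~Li, and A.~Newman.
Handling correlated rounding error via preclustering: A 1.73-approximation for correlation clustering.
In \emph{FOCS}, 2023.

\bibitem[CLM$^+$21]{CLM21}
V.~Cohen-Addad, S.~Lattanzi, S.~Mitrovi\'c, A.~Norouzi-Fard, N.~Parotsidis, and J.~Tarnawski.
Correlation clustering in constant many parallel rounds.
In \emph{ICML}, 2021.

\bibitem[CLN22]{CLN22}
V.~Cohen-Addad, E.~Lee, and A.~Newman.
Correlation clustering with Sherali--Adams.
In \emph{FOCS}, 2022.

\bibitem[CLP$^+$24]{CLP24}
V.~Cohen-Addad, D.~R. Lolck, M.~Pilipczuk, M.~Thorup, S.~Yan, and H.~Zhang.
Combinatorial correlation clustering.
In \emph{STOC}, 2024. arXiv:2404.05433.

\bibitem[CMSY15]{CMSY15}
S.~Chawla, K.~Makarychev, T.~Schramm, and G.~Yaroslavtsev.
Near optimal LP rounding algorithm for correlation clustering on complete and complete $k$-partite graphs.
In \emph{STOC}, 2015.

\bibitem[CX26]{CX26}
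Y.~Cao and Y.~Xu.
Optimal approximation for constrained correlation clustering via repulsion.
arXiv:2611.04784, 2026.

\bibitem[GGR98]{GGR98}
O.~Goldreich, S.~Goldwasser, and D.~Ron.
Property testing and its connection to learning and approximation.
\emph{Journal of the ACM}, 45(4):653--750, 1998.

\bibitem[Goo99]{Goo99}
M.~T. Goodrich.
Communication-efficient parallel sorting.
\emph{SIAM Journal on Computing}, 29(2):416--432, 1999.

\bibitem[GS26]{GS26}
D.~Garc\'ia-Soriano and A.~Schohn.
Approximate dual separation for the cluster LP: a 1.387-approximation for correlation clustering.
arXiv:2607.27829, 2026.

\bibitem[GSZ11]{GSZ11}
M.~T. Goodrich, N.~Sitchinava, and Q.~Zhang.
Sorting, searching, and simulation in the MapReduce framework.
In \emph{ISAAC}, 2011.

\bibitem[JKR19]{JKR19}
V.~Jain, F.~Koehler, and A.~Risteski.
Mean-field approximation, convex hierarchies, and the optimality of correlation rounding: a unified perspective.
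In \emph{STOC}, 2019. arXiv:1808.07226.

\bibitem[Lub86]{Lub86}
M.~Luby.
A simple parallel algorithm for the maximal independent set problem.
\emph{SIAM Journal on Computing}, 15(4):1036--1053, 1986.

\bibitem[Zin03]{Zin03}
M.~Zinkevich.
Online convex programming and generalized infinitesimal gradient ascent.
In \emph{ICML}, 2003.

\end{thebibliography}

\end{document}
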